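\documentclass[a4paper]{svmult}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite,url}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ez}{\hat{\mathbf z}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title*{A fixed-$Q^2$ sum rule and the low-$Q^2$ reduction of single pion production by neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The low-$Q^2$ deficit of $\Delta(1232)$ production on nuclei is studied with the axial form factor $C_5^A(0)$ kept at its PCAC value. An exact sum rule for the high-energy $d\sigma/dQ^2$ is derived in the local isobar-hole model. Under explicit conditions on the Landau--Migdal parameter, it shows that coherent and incoherent production together never exceed the impulse approximation, whatever the nuclear radius, $\Delta$ line shape and $Q^2$. The incoherent rate is therefore reduced by at least the whole coherent cross section. A lower bound is also proved, and for a large nucleus the reduction is obtained in closed form with no fitted parameter.
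\end{abstract}

\section{Introduction}

Neutrino event generators commonly describe resonance production with the Rein--Sehgal (RS) model \cite{RS} or with the isobar formalism. In the $\Delta(1232)$ region their main input is the axial form factor $C_5^A$. Partial conservation of the axial current (PCAC) gives $C_5^A(0)\simeq1.2$.

Graczyk and Sobczyk \cite{GS,G} expressed the RS form factors through the isobar ones and fitted the ANL and BNL deuterium data in two ways. One fit keeps the PCAC value. The other has $C_5^A(0)=0.88$ and lowers the forward cross section by a factor $0.54$. It was suggested in \cite{G} that the second fit may help to explain the shortage of low-$Q^2$ events in K2K and MiniBooNE. K2K had found that the shortage could be described by leaving out coherent pion production \cite{K2K}.

Both explanations have since lost support. Later deuterium fits give $C_5^A(0)=1.19\pm0.08$ \cite{GKPS} and $1.18\pm0.07$ \cite{HN}, and coherent production has been observed at few-GeV energies \cite{Coh}. The deficit on nuclei has remained. MINOS and MINERvA describe it by empirical weights \cite{MINOS,Stowell,Bercellie}, and a further weight was needed in 2026 \cite{Granados}.

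A nuclear mechanism has long been known. Bell \cite{Bell} observed that, through Adler's theorem \cite{Adler}, forward neutrino scattering is shadowed like pion scattering. Kopeliovich \cite{Kop} showed in the Glauber approximation that this starts at a few hundred MeV. These results refer to a fixed energy transfer. Near a resonance, rescattering also moves strength from one energy to another, so they do not decide what happens to $d\sigma/dQ^2$. The random phase approximation of Martini \textit{et al.} \cite{Martini} includes this redistribution and the coherent channel, but it is solved numerically for particular nuclei and parameters.

Here we replace the fitted reduction by a derived one. We bound $d\sigma/dQ^2$ from both sides and compute it for a large nucleus. The pion propagates exactly in three dimensions, with no eikonal approximation and no expansion in the density. To our knowledge these bounds and the integrated formula are new. The tools are older: dispersion relations along a light-like direction \cite{Leontovich}, the electrostatic modes of a sphere \cite{Fuchs}, and comparison with a homogeneous medium \cite{HS}. All statements are proved within the model of Sec.~\ref{model}. No data are refitted.

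\section{Single pion production}

A $\Delta$ excited in a nucleus can lead to two kinds of final state:
\begin{enumerate}
\item[(i)] incoherent: the nucleus is excited or broken up, and the pion either escapes or is absorbed;
\item[(ii)] coherent: a pion is emitted and the nucleus stays in its ground state.
\end{enumerate}
Generators compute (i) as a sum over nucleons, which is the impulse approximation, and add (ii) from a separate model.

\subsection{Isobar formalism}

We neglect the lepton mass and, until Sec.~\ref{finiteE}, take the neutrino energy $E$ to be large. The lepton current is then proportional to $n^\mu=(1,\ez)$, where $\ez$ is the beam direction, and $n\cdot q=0$. For energy transfer $\omega$,
\begin{equation}
\mathbf q=\omega\ez+\bQ,\qquad \bQ\perp\ez,\qquad \bQ^2=Q^2,\qquad
\frac{d^2\sigma}{dQ^2d\omega}=\frac{G^2\cos^2\theta_C}{2\pi}\,W_2 .
\end{equation}
At $Q^2=0$ we have $n^\mu=q^\mu/\omega$, so only the $C_5^A$ term of the isobar vertex \cite{G} contributes. For a narrow $\Delta$, the average over proton and neutron gives the axial structure function $W_2^A=w\,\delta(\omega-\omega_\Delta)$, where
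\begin{equation}
\label{w}
w(0)=\frac43\,C_5^A(0)^2\,\frac{(M_\Delta+M)^2}{4M_\Delta^2},\qquad
\omega_\Delta=\frac{M_\Delta^2-M^2+Q^2}{2M},
\end{equation}
and $M$ is the nucleon mass.

\subsection{Isobar-hole model}
\label{model}

Consider a heavy, isoscalar, spherically symmetric nucleus contained in a ball of radius $R$. Its $\Delta$-hole excitations produce a spin-isospin polarization $\bP(\bx)$, which couples to the gradient of the pion field $\phi$ \cite{EW}.

Chiral symmetry requires the pion and the external axial field $\mathbf a$ to enter through $\nabla\phi+F\mathbf a$, with $F=92.4$~MeV. This is the off-diagonal Goldberger--Treiman relation. The direct coupling of the lepton current to the pion vanishes because $n\cdot q=0$. The vector current couples to $\bP$ through its curl, as a magnetic dipole transition. For one isospin component the equations of the model are
\begin{align}
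(-\nabla^2+m_\pi^2-\omega^2)\,\phi&=-\nabla\cdot\bP, \label{wave}\\
\bP&=\chi_0(r,\omega)\left(\be\,e^{i\mathbf q\cdot\bx}+\nabla\phi-g'\bP\right), \label{pol}
\end{align}
with outgoing waves and $\be=\ez+i\beta\,\bQ\times\ez$. The real constant $\beta$ sets the ratio of the vector and axial couplings. The Landau--Migdal parameter $0\le g'\le1$ describes the short-range repulsion. Its classical Lorentz--Lorenz value is $1/3$ \cite{EE}, and $g'=1/2$ is used for the $\Delta$ in \cite{Martini}.

The susceptibility may be any function of the form
\begin{equation}
\label{chi}
\chi_0(r,\omega)=\int_0^\infty\frac{\epsilon\,d\mu_r(\epsilon)}{\epsilon^2-\omega^2},\qquad d\mu_r\ge0,
\end{equation}
whose moments $\mu_j=\int\epsilon^j d\mu_r$ are bounded in $r$ for $j=\pm1$. For free nucleons of density $\rho$ one has $d\mu_r=\rho\,W_2^A\,d\epsilon/F^2$. A narrow $\Delta$ gives
\begin{equation}
\label{line}
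\chi_0=\frac{\lambda}{\omega_\Delta^2-\omega^2},\qquad \lambda=\frac{\rho\,w\,\omega_\Delta}{F^2}.
\end{equation}
Fermi motion, binding, Pauli blocking and absorption enter through $\mu_r$. Form factors enter through the dependence of $\mu_r$ and $\beta$ on $Q^2$, which is held fixed throughout. We put $\chi_m=\sup_r\chi_0(r,0)$ and assume stability against pion condensation,
\begin{equation}
\label{stab}
(1-g')\,\chi_m<1 .
\end{equation}
Compared with \cite{Martini}, the model has a local $\chi_0$ and a point-like pion vertex. It omits nucleon-hole states, $\rho$ exchange and couplings to the time component of the current.

The structure function of the nucleus is $W_2=(2F^2/\pi)\im\Pi$, where
\begin{equation}
\Pi(\omega)=\int d^3x\,e^{-i\mathbf q\cdot\bx}\,\be^*\cdot\bP .
\end{equation}
Hence
\begin{equation}
\frac{d\sigma}{dQ^2}=\frac{G^2F^2\cos^2\theta_C}{2\pi}\,S,\qquad
S=\frac2\pi\int_0^\infty d\omega\,\im\Pi(\omega).
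\end{equation}
The impulse approximation replaces $\Pi$ by $\Pi_0=|\be|^2\int d^3x\,\chi_0$. We call its strength $S_0$. It is the sum of the free nucleon strengths if the medium changes only the shape of the $\Delta$ line.

At a real $\omega>0$ where the medium absorbs, multiply (\ref{pol}) by $\bP^*/\chi_0$, integrate, and use (\ref{wave}). The imaginary part is
\begin{equation}
\label{split}
\im\Pi=\int d^3x\,\im\chi_0\left|\frac{\bP}{\chi_0}\right|^2
+\pi\int\frac{d^3k}{(2\pi)^3}\,\delta(\bk^2+m_\pi^2-\omega^2)\,|\bk\cdot\tilde\bP(\bk)|^2 ,
\end{equation}
where a tilde denotes the Fourier transform. The two terms are the channels (i) and (ii), as in \cite{Martini}. Their strengths obey $S_{inc}+S_{coh}\le S$, since discrete levels, if present, only add positive strength.

\section{Comparison with the impulse approximation}

Write $\chi=\chi_0/(1+g'\chi_0)$. We derive four results.

\medskip\noindent\textbf{(A) Sum rule.} For every $\kappa>0$,
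\begin{equation}
\label{sum}
\Pi(i\kappa)=\frac2\pi\int_0^\infty\frac{\omega\,\im\Pi(\omega)}{\omega^2+\kappa^2}\,d\omega,
\qquad
S=\frac2\pi\int_0^\infty\Pi(i\kappa)\,d\kappa .
\end{equation}

\noindent\textbf{(B) Upper bound.} Suppose that either the nucleus is a uniform sphere and $g'\ge1/3$, or its radial profile is arbitrary and
\begin{equation}
\label{cond}
3g'(1-g')\,\chi_m\le 3g'-1 .
\end{equation}
Then $\Pi(i\kappa)\le\Pi_0(i\kappa)$ for all $\kappa>0$. Consequently, at every $Q^2$,
\begin{equation}
\label{main}
\frac{d\sigma_{inc}}{dQ^2}\le\frac{d\sigma_{0}}{dQ^2}-\frac{d\sigma_{coh}}{dQ^2},
\end{equation}
where $\sigma_0$ is the impulse approximation. For the uniform sphere the value $1/3$ cannot be lowered.

\medskip\noindent\textbf{(C) Lower bound.} The axial part $\Pi^A$, obtained by setting $\beta=0$, satisfies
\begin{equation}
\label{lower}
\Pi^A(i\kappa)\ge\int d^3x\,\frac{m_\pi^2\,\chi(r,i\kappa)}{m_\pi^2+\kappa^2\chi(r,i\kappa)} .
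\end{equation}

\noindent\textbf{(D) Large nucleus.} For a uniform sphere with the line (\ref{line}) and $R\to\infty$,
\begin{equation}
\label{factor}
\frac{S^A}{S_0^A}\to\frac{\omega_\Delta}{\omega_T}\,\mathcal R,\qquad
\mathcal R(Q^2)=\frac{Q^2+\omega_T\,\omega_L}{Q^2+\omega_T^2},
\end{equation}
where
\begin{equation}
\omega_T^2=\omega_\Delta^2+g'\lambda,\qquad
\omega_L^2=\frac{(Q^2+m_\pi^2)\,\omega_T^2-\lambda Q^2}{Q^2+m_\pi^2+\lambda}.
\end{equation}
The vector part is multiplied by $\omega_\Delta/\omega_T$ only.

\subsection{Sum rule}

Put $\bP=e^{i\omega z}\bp$ and $\bs=\be\,e^{i\bQ\cdot\bx}$. Eliminating $\phi$ gives
\begin{equation}
\Pi=\langle\bs,K^{-1}\bs\rangle,\qquad K=\chi_0^{-1}+g'-V_\omega .
\end{equation}
The scalar product is that of square-integrable vector fields on the nucleus. The operator $V_\omega$ is the restriction to the nucleus of the Fourier multiplier
\begin{equation}
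V_\omega(\bk)=\frac{(\bk+\omega\ez)(\bk+\omega\ez)^T}{B+2\omega k_z},\qquad B=\bk^2+m_\pi^2 .
\end{equation}
The shift of $\bk$ by $\omega\ez$ remains valid for $\im\omega>0$, because there $\im\sqrt{\omega^2-m_\pi^2}>\im\omega$. The multiplier is then bounded in $\bk$ and analytic in $\omega$.

For a real vector $\mathbf v$ put $X=\mathbf v\cdot\bk$. Then
\begin{equation}
\frac{\mathbf v^T(V_\omega-V_0)\mathbf v}{\omega}
=\frac{2BXv_z-2k_zX^2+Bv_z^2\,\omega}{B\,(B+2k_z\omega)} .
\end{equation}
This is a fractional linear function of $\omega$, and its determinant is a perfect square. Therefore
\begin{equation}
\label{key}
\im\frac{V_\omega-V_0}{\omega}
=\im\omega\;\frac{\mathbf b\,\mathbf b^T}{B\,|B+2\omega k_z|^2}\ge0,
\qquad \mathbf b=B\ez-2k_z\bk .
\end{equation}
Since $V_\omega(\bk)$ is a symmetric matrix, this is an operator inequality on complex fields as well. At $\omega=i\kappa$ it gives, for the Hermitian part,
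\begin{equation}
\label{static}
\re V_{i\kappa}\le V_0\le L,\qquad L(\bk)=\frac{\bk\bk^T}{\bk^2}.
\end{equation}
Thus retardation can only weaken the attraction of static pion exchange.

Next extend $\mu_r$ evenly to negative $\epsilon$. Then
\[
\chi_0=\frac12\int\frac{|\epsilon|\,d\mu_r}{\epsilon(\epsilon-\omega)},\qquad
\im(\omega\chi_0)=\frac{\im\omega}{2}\int\frac{|\epsilon|\,d\mu_r}{|\epsilon-\omega|^{2}} .
\]
The Schwarz inequality yields $|\chi_0|^2\le\chi_m\im(\omega\chi_0)/\im\omega$. Together with (\ref{key}) and $V_0\le1$ this implies
\begin{equation}
\label{coercive}
-\im\frac{K}{\omega}\ge\frac{\im\omega}{|\omega|^2}\left(\frac1{\chi_m}+g'-1\right)>0 .
\end{equation}
Hence $K^{-1}$ exists and is analytic in the upper half plane, and $\im(\omega\Pi)\ge0$ there.

Complex conjugation changes $\omega$ into $-\omega^*$ and $\bQ$ into $-\bQ$. A rotation about $\ez$ restores $\bQ$, so $\Pi(-\omega^*)=\Pi(\omega)^*$. In particular $\Pi(i\kappa)$ is real.

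For $\bp=K^{-1}\bs$ at $\omega=i\kappa$ we have $\Pi=\re\langle\bs,\bp\rangle=\re\langle\bp,K\bp\rangle$. By (\ref{static}),
\begin{equation}
\label{var}
\Pi(i\kappa)\le\sup_{\bp}\left[2\re\langle\bs,\bp\rangle-\langle\bp,(\chi_0^{-1}+g'-L)\bp\rangle\right]
\le\frac{\Pi_0(i\kappa)}{1-(1-g')\chi_m}.
\end{equation}
So $\Pi(i\kappa)$ is bounded at $\kappa=0$ and is $O(\kappa^{-2})$ at infinity.

By the Herglotz theorem, an analytic function $h$ with $\im h\ge0$ in the upper half plane satisfies
\[
\frac{\im h(i\kappa)}{\kappa}=\alpha+\frac1\pi\int_{-\infty}^\infty\frac{\im h(\omega+i0)}{\omega^2+\kappa^2}\,d\omega,\qquad\alpha\ge0,
\]
where the boundary value is a positive measure. Take $h=\omega\Pi$. Bound (\ref{var}) excludes both $\alpha$ and a point mass at $\omega=0$, which proves the first equation in (\ref{sum}). Integration over $\kappa$ proves the second.

\subsection{Upper bound}

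\textit{Uniform sphere.} Put $c=\chi_0(i\kappa)^{-1}+g'$, so that $c>1$ by (\ref{stab}). The supremum in (\ref{var}) equals $\langle\bs,(c-L)^{-1}\bs\rangle$.

Because $\be\cdot\bQ=0$, the field $\bs$ has no divergence inside the ball. It therefore has an orthogonal decomposition
\[
\bs=\bs_0+\sum_{\ell\ge1}\nabla h_\ell .
\]
Here $h_\ell$ is a solid harmonic of degree $\ell$, and $\bs_0$ has neither divergence nor a normal component on the surface. The operator $L$ annihilates $\bs_0$. On $\nabla h_\ell$ it acts as the depolarization factor $\ell/(2\ell+1)$.

Let $t_\ell$, $\ell\ge0$, be the fraction of $\|\bs\|^2$ in each term, and let $s_{r,\ell}$ be the multipoles of the normal component $s_r$ on the surface. Green's formula gives $\|\nabla h_\ell\|^2=(R/\ell)\oint|s_{r,\ell}|^2$. Also $R\oint|s_r|^2=\frac43\pi R^3|\be|^2=\|\bs\|^2$. Hence, for every $Q^2$,
\begin{equation}
\sum_\ell t_\ell=1,\qquad\sum_\ell\ell\,t_\ell=1 .
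\end{equation}
The function $f(\ell)=[c-\ell/(2\ell+1)]^{-1}$ has derivative $[(2c-1)\ell+c]^{-2}$, so it is concave. Jensen's inequality gives $\sum t_\ell f(\ell)\le f(1)$, that is,
\begin{equation}
\label{sphere}
\Pi(i\kappa)\le\frac{\Pi_0(i\kappa)}{1+(g'-\frac13)\,\chi_0(i\kappa)} .
\end{equation}
This proves (B) for the uniform sphere.

To see that (\ref{sphere}) is sharp, remove the phase $e^{i\bQ\cdot\bx}$ and rescale the ball to unit radius. The source becomes the constant $\be$, and the multiplier becomes $V_{i\kappa}(\bQ+\bk/R)$. As $R\to0$ it stays bounded and tends to $L(\bk)$ for $\bk\ne0$. The inverses $K^{-1}$ are uniformly bounded by (\ref{coercive}), so they converge strongly. A constant field has $\ell=1$, and (\ref{sphere}) becomes an equality. Bound (\ref{var}) allows the limit to be taken under the $\kappa$ integral. For $g'<1/3$ a small enough sphere therefore has $S>S_0$.

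\medskip\noindent\textit{Arbitrary radial profile.} Put $\mathbf f=\chi_0\bs$, $c_0=1/\chi_m$ and $U=g'-L$. Substitute $\bp=\mathbf f+\mathbf d$ in (\ref{var}). Use $\chi_0^{-1}\ge c_0$, and allow $\mathbf d$ to extend over all space, which can only raise the supremum. We get
\begin{align}
\Pi-\Pi_0&\le\sup_{\mathbf d}\left[-c_0\|\mathbf d\|^2-\langle\mathbf f+\mathbf d,U(\mathbf f+\mathbf d)\rangle\right]
=-\left\langle\mathbf f,\frac{c_0U}{c_0+U}\,\mathbf f\right\rangle\nonumber\\
&=-c_0\|\mathbf f\|^2\left[\frac{(1-\gamma)\,g'}{c_0+g'}-\frac{\gamma\,(1-g')}{c_0+g'-1}\right],
\label{bracket}
\end{align}
where $\gamma=\langle\mathbf f,L\mathbf f\rangle/\|\mathbf f\|^2$.

The number $\gamma$ is the average of $|\be\cdot\mathbf l|^2/(|\be|^2|\bQ+\mathbf l|^2)$ with the isotropic weight $|\tilde\chi_0(\mathbf l)|^2$. At fixed $\xi=Q/|\mathbf l|$ the angular average is
\begin{equation}
I(\xi)=\frac14\int_0^\pi\frac{\sin^3\theta\,d\theta}{1+2\xi\cos\theta+\xi^2}.
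\end{equation}
For $\xi<1$ we insert
\[
\frac{\sin\theta}{1+2\xi\cos\theta+\xi^2}=\sum_{j\ge0}(-\xi)^j\sin(j+1)\theta
\]
and find
\begin{equation}
I(\xi)=\frac13-\sum_{j\ge1}\frac{\xi^{2j}}{(2j-1)(2j+1)(2j+3)} .
\end{equation}
For $\xi>1$ we have $I(\xi)=\xi^{-2}I(1/\xi)$. Thus $\gamma\le1/3$.

The bracket in (\ref{bracket}) decreases with $\gamma$. At $\gamma=1/3$ it is nonnegative exactly when $c_0(3g'-1)\ge3g'(1-g')$, which is (\ref{cond}). In both cases (\ref{sum}) now gives $S\le S_0$, and (\ref{split}) gives (\ref{main}).

\subsection{Lower bound}

Take $\be=\ez$ and $\omega=i\kappa$, and put $\phi=e^{-\kappa z}u$ and $\eta=e^{i\bQ\cdot\bx}$. The function $u$ decays at infinity. Equations (\ref{wave}) and (\ref{pol}) become
\begin{equation}
(-\nabla^2+2\kappa\partial_z+m_\pi^2)\,u=-(\nabla-\kappa\ez)\cdot\bp,\qquad
\bp=\chi\left[(\eta-\kappa u)\ez+\nabla u\right].
\end{equation}
Multiply the first equation by $u^*$, integrate, and take the real part:
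\[
\int\left[m_\pi^2|u|^2+(1-\chi)|\nabla u|^2\right]
=\int\chi\left[\re(\eta^*\partial_zu)+\kappa\re(\eta^*u)-\kappa^2|u|^2\right].
\]
We use this to eliminate $\partial_zu$ from $\Pi^A=\re\int\eta^*p_z$. The result is
\begin{equation}
\Pi^A(i\kappa)=\int d^3x\left[\chi\,|\eta-\kappa u|^2+m_\pi^2|u|^2+(1-\chi)|\nabla u|^2\right].
\end{equation}
The last term is nonnegative, because $\chi<1$ by (\ref{stab}). Minimizing the other two over $u$ at each point gives (\ref{lower}).

The vector and axial sources have opposite parity under reflection in the plane of $\ez$ and $\bQ$. They do not interfere, so the vector current only adds strength.

For a uniform sphere of any radius with the line (\ref{line}), integration of (\ref{lower}) and (\ref{sphere}) gives
\begin{equation}
\label{two}
\frac{\omega_\Delta}{\omega_T}\,\frac{m_\pi}{\sqrt{m_\pi^2+\lambda}}
\le\frac{S^A}{S_0^A}\le
\frac{\omega_\Delta}{\sqrt{\omega_\Delta^2+(g'-\frac13)\lambda}} .
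\end{equation}

\subsection{Large nucleus}

Rescale a uniform sphere as before, but let $R\to\infty$. The multiplier now tends to the constant matrix $V_{i\kappa}(\bQ)$, which has rank one, and the same convergence argument applies. Per unit volume the vector part tends to $\beta^2Q^2\chi$. The axial part tends to
\begin{equation}
\label{psi}
\chi-\Psi,\qquad \Psi=\frac{\kappa^2\chi^2}{Q^2+m_\pi^2+(\kappa^2-Q^2)\chi}.
\end{equation}

For the line (\ref{line}), $\chi=\lambda/(\omega_T^2+\kappa^2)$ has strength $\lambda/\omega_T$, while $\chi_0$ has strength $\lambda/\omega_\Delta$. The strength removed by $\Psi$ is
\begin{equation}
\label{D}
D=\frac{\lambda^2}{Q^2+m_\pi^2+\lambda}\,\frac2\pi\int_0^\infty\frac{\kappa^2\,d\kappa}{(\omega_T^2+\kappa^2)(\omega_L^2+\kappa^2)}
=\frac{\lambda\,(\omega_T-\omega_L)}{Q^2+\omega_T^2}.
\end{equation}
Here we used $\omega_T^2-\omega_L^2=\lambda(Q^2+\omega_T^2)/(Q^2+m_\pi^2+\lambda)$. This proves (\ref{factor}). At $Q^2=0$ it coincides with the left side of (\ref{two}), so the lower bound is sharp there.

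The effect of a finite width can also be bounded. For a general line put $\bar\omega^2=\mu_1/\mu_{-1}$ and $\zeta=\mu_0^2/(\mu_1\mu_{-1})\le1$. Then
\begin{equation}
\frac{\zeta\mu_1}{\bar\omega^2+\kappa^2}\le\chi_0(i\kappa)\le\frac{\mu_1}{\bar\omega^2+\kappa^2}.
\end{equation}
The left inequality is the Schwarz inequality $\mu_0^2\le\chi_0(i\kappa)(\mu_1+\kappa^2\mu_{-1})$. The right one is Jensen's inequality for the concave function $t/(1+\kappa^2t)$ of $t=\epsilon^{-2}$, with weight $\epsilon\,d\mu/\mu_1$.

Now $\Psi$ increases with $\chi$ for $0<\chi<1$, and $\chi$ increases with $\chi_0$. So for any line shape $D$ lies between the values of (\ref{D}) at $\lambda=\zeta\mu_1$ and $\lambda=\mu_1$, with $\omega_\Delta=\bar\omega$.

\subsection{Finite neutrino energy}
\label{finiteE}

At finite $E$ and $Q^2\to0$ only $W_2$ contributes, with the weight $1-\omega/E$ for $\omega<E$. Put $\omega_c=2E/\pi$. Since $\arctan x\le x$ for $x\ge0$,
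\[
\max\left(0,1-\frac\omega E\right)\le\frac2\pi\arctan\frac{\omega_c}{\omega}
=\frac2\pi\int_0^{\omega_c}\frac{\omega\,d\kappa}{\omega^2+\kappa^2}.
\]
The inequality $\Pi(i\kappa)\le\Pi_0(i\kappa)$ holds at each $\kappa$. Under the conditions of (B), the first equation in (\ref{sum}) therefore gives
\begin{equation}
\label{finite}
\int_0^E d\omega\left(1-\frac\omega E\right)\im\Pi
\le\int_0^\infty d\omega\,\frac2\pi\arctan\frac{\omega_c}{\omega}\;\im\Pi_0 .
\end{equation}

\section{Numerical results}

The numbers below are hand evaluations of the formulas above, for a narrow $\Delta$. We take $M=0.939$, $M_\Delta=1.232$ and $m_\pi=0.138$~GeV, $g'=1/2$, and $C_5^A(0)=1.2$. Then $w(0)=1.49$, and $\omega_\Delta=0.339$~GeV at $Q^2=0$.

At the density $0.16$~fm$^{-3}$ we find $\chi_m=0.63$. Condition (\ref{cond}) reads $\chi_m\le2/3$, so it is satisfied. For $g'=0.6$ it holds up to $0.28$~fm$^{-3}$.

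For the $Q^2$ dependence we scale $w$ with the square of the PCAC fit of \cite{G}, $C_5^A\propto(1+Q^2/0.54\,\mathrm{GeV}^2)^{-2}$. At $0.16$~fm$^{-3}$, Eq.~(\ref{factor}) gives:
\begin{center}
\begin{tabular}{lcccc}
\hline
$Q^2$ (GeV$^2$) & 0 & 0.05 & 0.10 & 0.20\\
\hline
$\lambda$ (GeV$^2$) & 0.073 & 0.055 & 0.043 & 0.027\\
$\omega_T$ (GeV) & 0.389 & 0.401 & 0.418 & 0.460\\
$\omega_L$ (GeV) & 0.177 & 0.260 & 0.320 & 0.408\\
$\mathcal R$ & 0.46 & 0.73 & 0.85 & 0.94\\
\hline
\end{tabular}
\end{center}
The reduction is concentrated below $0.2$~GeV$^2$. At $Q^2=0$ it is comparable to the factor $0.54$ that \cite{G} obtained by lowering $C_5^A(0)$. In RS language, $\mathcal R$ multiplies the longitudinal axial strength by $\omega_L/\omega_T$ and leaves the transverse strength unchanged.

Carbon is too small for the limit $R\to\infty$ to be reliable. For a uniform sphere of radius $3.2$~fm we have $\lambda=0.040$~GeV$^2$, and (\ref{two}) gives
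\[
0.52<S/S_0<0.98\qquad\text{at }Q^2=0 .
\]

The coherent share can be roughly estimated from Adler's theorem, neglecting the off-shell extrapolation. We use the elastic $\pi\,{}^{12}$C cross sections parametrized in \cite{BS}, for kinetic energies from 76 to 486~MeV. The trapezoidal rule gives $\int\sigma_{el}\,d\omega/\omega\approx0.2$~b. The corresponding impulse value is $12\,\pi w/(2F^2)=1.28$~b, so $S_{coh}/S_0\approx0.15$.

With this estimate, the forward incoherent strength is at most about $0.82\,S_0$. Adding the coherent channel to the impulse approximation gives a total of $1.15\,S_0$, well above the allowed maximum.

The forward bound survives at accelerator energies. The right side of (\ref{finite}) exceeds the impulse approximation at the same energy by 14\% at $E=0.7$~GeV, 4\% at 1~GeV and less than 2\% at 1.3~GeV.

\section{Final remarks}

In the isobar-hole model, a low-$Q^2$ reduction of $\Delta$ production follows from PCAC and causality, with no change of $C_5^A$. Coherent pions take their strength from the incoherent channel. The inclusive rate therefore cannot exceed the prediction of a generator with the coherent channel switched off, although that channel exists. This offers a way to reconcile the K2K observation with the later discovery of coherent production. A generator that adds the two channels should remove at least the coherent $d\sigma/dQ^2$ from the incoherent one.

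The results have limits. They apply to the sum over incoherent final states, including pion absorption, and the bounds at $Q^2>0$ concern the high-energy limit. For carbon they bracket the reduction without fixing it, and we have not shown that it accounts for all of the suppression found by MINERvA. They also do not address deuterium. Unlike a lowered $C_5^A(0)$, the mechanism leaves the cross section on hydrogen unchanged, so measurements on hydrogen and on nuclei can distinguish the two.

\end{document}
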